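\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\EE{{\mathbb E}}
\def\P{{\sf P}}
\def\Q{{\sf Q}}
\def\K{{\sf K}}
\def\I{{\mathcal I}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Canonical alternating paths and abelian symmetry,\\
total variation bounds for general finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Canonical path bounds on mixing time contain the logarithm of the size of the state space.
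We show that, in total variation, any abelian group of symmetries can be divided out of this logarithm at a doubly logarithmic cost, with no need for reversibility or laziness.
For a bounded degree Cayley graph of diameter $D$ this replaces Babai's bound $O(D^2\log|G|)$ by $O(D^2\log[G:A]\,\log\log|G|)$, where $A$ is any proper abelian subgroup.
In particular, every bounded degree Cayley graph of a metabelian group mixes in $O(D^2\log^2D)$ steps, where Babai's bound gives $O(D^3)$.

\vspace{1ex}
\noindent {\bf Keywords} : Mixing time, canonical paths, entropy, Cayley graph, diameter.
\end{abstract}

\section{Introduction}

The method of canonical paths \cite{JS88,DS91,Sin92} turns a routing scheme on the state space of a Markov chain into a bound on its mixing time.
Building on work of Mihail \cite{Mih89} and Fill \cite{Fill91}, Montenegro \cite{Mon06} freed the method from both reversibility and laziness by letting the paths alternate between forward and backward edges.
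All of these bounds pay a factor equal to the logarithm of the size of the state space.
On an exponentially large space this is a polynomial loss.
In this paper we show that the part of it which comes from an abelian symmetry is almost entirely avoidable.

Let $\P$ be an irreducible Markov kernel on a finite set $V$ with stationary distribution $\pi$, and put $\pi_0=\min_v\pi(v)$.
An edge $u\to u'$ is a pair with positive ergodic flow $\Q(u,u')=\pi(u)\P(u,u')$, and $\Q_0$ is the smallest flow on an edge.
The chain is lazy if $\P(v,v)\ge1/2$ for all $v$.
We study the total variation mixing time
\[
\tau=\min\Big\{t:\ \max_{v\in V}\|\P^t(v,\cdot)-\pi\|_{TV}\le 1/4\Big\}.
\]
The letter $C$ denotes an absolute constant.

\begin{definition}\label{def:paths}
A {\em canonical alternating path} from $v$ to $v'$ is a sequence of edges
\[
v=v_0\rightarrow v_1\leftarrow v_2\rightarrow\cdots\leftarrow v_{2k}=v',\qquad k\ge0 .
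\]
Fix such a path, possibly random, for each ordered pair.
Let $w(u,u')$ be the expected number of times the edge $u\to u'$ is used, in either direction, when $v$ and $v'$ are independent samples of $\pi$.
The {\em edge congestion} and {\em vertex congestion} are numbers $\rho_e,\rho_v\ge1$ such that for all $u,u'$
\[
w(u,u')\le\rho_e\,\Q(u,u'),\qquad
\sum_{z}w(u,z)\le\rho_v\,\pi(u),\qquad
\sum_{z}w(z,u)\le\rho_v\,\pi(u).
\]
\end{definition}

These are the congestions of \cite{Mon06}, except that we count repeated uses and both ends of an edge.
The bound proved there is
\begin{equation}\label{eqn:old}
\tau=O\big(\rho_v\rho_e\log(1/\pi_0)\big).
\end{equation}
For the lazy simple walk on a vertex-transitive graph of degree $d$ and diameter $D$ it gives $\tau=O(dD^2\log|V|)$, the bound of Babai \cite{Bab91} and of Diaconis and Saloff-Coste \cite{DSC93}.
At bounded degree this may be as large as $D^3$.
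Peres asked whether $\tau=O(dD^2)$ always holds (see \cite[Chapter 26]{LP17} and \cite{Per16}).

Quadratic bounds are known under moderate growth \cite{DSC94,BT16,Guo26} and under non-negative curvature \cite{MS23}; see \cite{HHS26} for recent work on nilpotent groups.
These hypotheses do not cover solvable groups of exponential growth, and such groups present a real obstacle.
The lamplighter group $\ZZ_2\wr\ZZ_n$ has diameter of order $n$ but $L^2$ mixing time of order $n^3$ \cite{HJ97,PR04}.
So no method which bounds the $L^2$ distance can improve the exponent $3$, even for metabelian groups.
This rules out the usual spectral, log-Sobolev and evolving set bounds.

Our main result, proved in Section \ref{sec:main}, gets past the obstacle by using the paths to control entropy.

\begin{theorem}\label{thm:main}
Suppose that an abelian group $A$ acts freely on $V$ and that $\P(av,av')=\P(v,v')$ for all $a\in A$.
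Given canonical alternating paths,
\[
\tau\le C\,\rho_v\rho_e\left(1+\log\frac{1}{|A|\,\Q_0}\right)\log\log(16|A|).
\]
\end{theorem}

Here $|A|\Q_0$ is the smallest flow on an edge of the quotient by $A$, so the logarithm in \eqref{eqn:old} is now charged only to the quotient.
The paths need not respect the symmetry.
For random walks on groups we obtain the following.

\begin{theorem}\label{thm:groups}
Let $\mu$ be a probability measure on a finite group $G$ whose non-zero values are at least $p$.
Suppose each element of $G$ is a product $s_1s_2^{-1}\cdots s_{2k-1}s_{2k}^{-1}$ with all $\mu(s_i)>0$ and $2k\le\Delta$, where $\Delta\ge1$.
Then for every abelian subgroup $A$, normal or not, the walk $\P(g,gs)=\mu(s)$ has
\[
\tau\le C\,\frac{\Delta^2}{p}\left(1+\log\frac{[G:A]}{p}\right)\log\log(16|G|).
\]
In particular, the lazy simple walk on any Cayley graph of a metabelian group, of degree $d$ and diameter $D$, has
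\[
\tau\le C\,d^2D^2\log^2(2dD).
\]
\end{theorem}

At bounded degree, Peres's bound therefore holds up to a factor $\log^2D$ for all metabelian groups and all their generating sets.
We know of no earlier bound better than $O(D^3)$ in this generality.

In Section \ref{sec:noquotient} we prove a complementary result by a different argument.
It requires some of the generators to lie in the abelian subgroup, but in return the size of the quotient does not appear at all.
Write $U_N$ for the uniform distribution on $N$.

\begin{theorem}\label{thm:linear}
Let $\mu$ be a probability measure on a finite group $G$ with $\mu(1)\ge1/2$, whose support $S$ generates $G$ and whose non-zero values are at least $p$.
Let $N$ be an abelian normal subgroup whose order is a product of $n\ge1$ primes.
Suppose $N$ is generated by the conjugates of subgroups of prime order which are contained in $S\cap N$.
Then
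\[
\|\mu^{*t}-\mu^{*t}*U_N\|_{TV}\le n\,\exp\left(-\frac{pt}{8n^2}\right).
\]
\end{theorem}

Section \ref{sec:examples} contains the applications, including the proof of Theorem \ref{thm:groups} and an $O(n^2\log n)$ bound for affine recursions on $\FF_2^n$.
We do not obtain an improvement on Babai's bound for all finite groups; Remark \ref{rmk:limits} says what is left.

\section{Entropy} \label{sec:entropy}

This section sets up the notation for Theorem \ref{thm:main} and records two estimates.
Comparing entropy increments with distances between neighboring heat kernels is a familiar idea from random walks on groups \cite{KV83,EK10,BDKY15}.
What we add is a way to sum such comparisons along a random path.

Write $H$ for Shannon entropy and $\KL$ for relative entropy.
The Hellinger distance $h$ satisfies
\begin{equation}\label{eqn:hellinger}
h(P,P')^2:=\sum_z\big(\sqrt{P(z)}-\sqrt{P'(z)}\big)^2\le\KL(P\,\|\,P').
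\end{equation}
The first estimate is a Hellinger form of the continuity of conditional entropy (compare \cite{AF04}).
It does not depend on the number of values of the conditioning variable.
The proof is in the Appendix.

\begin{lemma}\label{lem:continuity}
Let $P,P'$ be two laws for a pair $(\zeta,Z)$ of finitely valued random variables, where $\zeta$ ranges over a set of size $M$. Then
\[
|H_P(\zeta\,|\,Z)-H_{P'}(\zeta\,|\,Z)|\le2(1+\log M)\,h(P,P').
\]
\end{lemma}

Now write $A$ additively and choose a representative of each orbit.
This identifies $V$ with $\Omega\times A$, where $\Omega$ is the set of orbits, and
\[
\P\big((x,a),(y,a+c)\big)=\K(x,y,c)
\]
does not depend on $a$.
An {\em arc} is a triple $e=(x,y,c)$ with $\K(e)>0$. It has tail $x$, head $y$ and label $c$.
The quotient chain $\K(x,y)=\sum_c\K(x,y,c)$ has a stationary distribution $\bar\pi$, and $\pi=\bar\pi\times U_A$.
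Put
\[
q(e)=\bar\pi(x)\K(e),\qquad L=1+\log\frac1{|A|\,\Q_0},\qquad r=\rho_v\rho_e .
\]
Since $\min_eq(e)=|A|\Q_0$, there are at most $\exp(L-1)$ arcs, and $\log(1/\bar\pi(x))\le L$ for every $x$.

Run the chain from $(x,0)$ and write its position at time $n$ as $(X_n,B_n)$.
For an independent $A$-valued random variable $Y$ let
\[
\nu_n^Y(x)=\text{the law of }(X_n,\,Y+B_n),\qquad \Psi_n^Y(x)=H\big(\nu_n^Y(x)\big).
\]
One should think of $Y$ as the randomness that the chain has already accumulated.
Conditioning on the first arc shows that $\nu_{n+1}^Y(x)$ is the mixture of the laws $\nu_n^{Y+c}(y)$ with weights $\K(x,y,c)$.
For $e=(x,y,c)$ define
\[
\kappa_n^Y(e)=\KL\big(\nu_n^{Y+c}(y)\,\|\,\nu_{n+1}^Y(x)\big),\qquad
\iota_n^Y(x)=\sum_{e\text{ with tail }x}\K(e)\,\kappa_n^Y(e).
\]
The entropy of a mixture is the mean entropy of its components plus their mean relative entropy from the mixture.
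As $A$ is abelian, $\nu_n^{Y+c}(y)$ is a translate of $\nu_n^Y(y)$ and has the same entropy. Therefore
\begin{equation}\label{eqn:heat}
\Psi_{n+1}^Y=\K\Psi_n^Y+\iota_n^Y,\qquad \Psi_0^Y\equiv H(Y).
\end{equation}
If $Y'$ is a further independent $A$-valued variable, the data processing inequality gives
\begin{equation}\label{eqn:processing}
0\le\kappa_n^{Y+Y'}\le\kappa_n^Y,\qquad 0\le\iota_n^{Y+Y'}\le\iota_n^Y .
\end{equation}

The second estimate bounds the change of $\Psi^{Y+Y'}$ across an arc, uniformly in $Y'$.

\begin{lemma}\label{lem:gradient}
For every arc $e=(x,y,c)$ and every $Y'$ independent of $Y$,
\[
\big|\Psi_{n+1}^{Y+Y'}(x)-\Psi_n^{Y+Y'}(y)\big|\le b_n(e),
\]
where
\[
b_n(e)=\iota_n^Y(x)+\sum_{k<n}\sum_{z\in\Omega}\big|\K^{k+1}(x,z)-\K^k(y,z)\big|\,\iota^Y_{n-1-k}(z).
\]
\end{lemma}

\begin{proof}
Iterating \eqref{eqn:heat} gives $\Psi_n^{Y+Y'}=H(Y+Y')+\sum_{k<n}\K^k\iota_{n-1-k}^{Y+Y'}$.
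Subtract this expression at $y$ from the corresponding one for $n+1$ at $x$, and use \eqref{eqn:processing}.
\end{proof}

\section{Mixing bounds with abelian symmetry} \label{sec:main}

The heart of the paper is the next lemma.
It says that in about $rL$ steps the chain supplies a fixed fraction of whatever entropy is still missing from the $A$ coordinate, up to an error of order $L$.
By comparison, a spectral gap of $1/r$ only guarantees entropy of order $L$ in that time.

\begin{lemma}\label{lem:gain}
Let $T=\lceil rL\rceil$. For an $A$-valued random variable $Y$ let
\[
R(Y)=\sum_{x\in\Omega}\bar\pi(x)\big[H_x(Y+B_T\,|\,X_T)-H(Y)\big],
\]
where the subscript indicates the starting point $(x,0)$. Then
\[
\log|A|-H(Y)\le18L+12R(Y).
\]
\end{lemma}

We also need the $L^2$ contraction behind \eqref{eqn:old}.
It is essentially contained in \cite{Mih89,Fill91,Mon06}, and the Appendix gives a proof in our normalization.

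\begin{lemma}\label{lem:gap}
On the mean zero functions in $L^2(\pi)$, both $\P$ and its adjoint $\P^*$ have norm at most $\exp(-1/(8r))$.
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:gap}, applied to functions on $\Omega$, gives $|\K^t(u,x)/\bar\pi(x)-1|\le\exp(L-t/(8r))$.
So with $T'=\lceil16rL\rceil$,
\begin{equation}\label{eqn:buffer}
\K^{T'}(u,x)\ge\tfrac12\,\bar\pi(x)\qquad\text{for all }u,x\in\Omega.
\end{equation}
Start the chain anywhere, write its position as $(X_t,B_t)$, and let $\delta(t)=\log|A|-H(B_t\,|\,X_t)$.
Let $Y_u$ have the law of $B_t$ given $X_t=u$.

To bound $\delta(t+T'+T)$, condition also on $X_t$ and on the $T'$ arcs used after time $t$. This can only lower the entropy.
Given $X_t$, those arcs are independent of $B_t$, and their labels only add a constant to the $A$ coordinate. Hence
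\begin{align*}
H(B_{t+T'+T}\,|\,X_{t+T'+T})
&\ge\sum_{u,x}\Pr(X_t=u)\,\K^{T'}(u,x)\,H_x(Y_u+B_T\,|\,X_T)\\
&\ge\sum_u\Pr(X_t=u)\big[H(Y_u)+\tfrac12R(Y_u)\big].
\end{align*}
The second line uses \eqref{eqn:buffer} and the fact that every term of $R(Y_u)$ is non-negative.
Lemma \ref{lem:gain} now gives
\[
\delta(t+T'+T)-18L\le\tfrac{23}{24}\,\big(\delta(t)-18L\big).
\]
Since $\delta(0)=\log|A|$, after $\lceil24\log\log(16|A|)\rceil$ such rounds we have $\delta\le19L$.
At that time the density $f$ of the chain with respect to $\pi$ satisfies $\pi(f\log f)\le\delta+L\le20L$.

It remains to pass from entropy to total variation, which we do by a standard truncation (see for instance \cite{Sal24}).
We have $\pi(f\log^+f)\le21L$.
So $f=f_1+f_2$ with $f_1,f_2\ge0$, $f_1\le\exp(168L)$ and $\pi(f_2)\le1/8$.
Then $\|f_1\|_2\le\exp(84L)$, and by Lemma \ref{lem:gap} the total variation distance after $s$ further steps is at most
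\[
\tfrac18+\tfrac12\exp\big(84L-s/(8r)\big).
\]
This is below $1/4$ for $s=\lceil700rL\rceil$.
The total time is $O(rL\log\log(16|A|))$.
\end{proof}

The idea for Lemma \ref{lem:gain} is to slide the starting point of the walk along a random canonical path.
At the beginning of the path the outcome has entropy close to $H(Y)$, and at the end it has entropy close to $\log|A|$.
We show that the entropy cannot change quickly along the way unless $R(Y)$ is large.

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Drop the superscript $Y$ from $\Psi$, $\kappa$ and $\iota$, and put $\I=\sum_{n<T}\bar\pi(\iota_n)$.
By \eqref{eqn:heat} and stationarity,
\begin{equation}\label{eqn:total}
\I=\bar\pi(\Psi_T)-H(Y)\le L+R(Y),\qquad \bar\pi(\Psi_{n+1})-H(Y)\le\I\quad(n<T).
\end{equation}

\medskip\noindent{\em The random path.}
Take the canonical path between two independent samples of $\pi$.
Its length $N$ is even and has mean $\sum w\le\rho_v$.
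Condition on the event $N\le\ell=\lfloor2\rho_v\rfloor$, which has probability at least $1/2$, and translate the path so that its first $A$ coordinate is $0$.
Let $(x_i,a_i)$ be its vertices, and let $e_i$ be the arc under its $i$th edge.
For $N<i\le\ell$ set $(x_i,a_i)=(x_N,a_N)$ and $e_i=*$.

Let $m(e)=\sum_{i}\Pr(e_i=e)$ for each arc $e$.
The conditioning at most doubles probabilities, so
\begin{equation}\label{eqn:loads}
m(e)\le2\rho_e\,q(e),\qquad
\sum_{e\text{ with tail }x}m(e)\le2\rho_v\bar\pi(x),\qquad
\sum_{e\text{ with head }x}m(e)\le2\rho_v\bar\pi(x).
\end{equation}
For the same reason $\Pr(x_0=x)\le2\bar\pi(x)$, and $(x_\ell,a_\ell)$ has density at most $2$ with respect to $\bar\pi\times U_A$.
The latter implies $H(a_\ell\,|\,x_\ell)\ge\log|A|-\log2$.

Fix $n<T$. Given the path, let $Z_i$ have the law
\[
\nu_n^{Y+a_i}(x_i)\quad\text{if $i$ is odd and $i<N$},\qquad\qquad
\nu_{n+1}^{Y+a_i}(x_i)\quad\text{otherwise}.
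\]
Thus a walk started at the tail of an edge runs one step longer than a walk started at its head.
This is why alternating paths suffice, and why no holding probability is needed.

Given $x_\ell$, the $A$ coordinate of $Z_\ell$ is $a_\ell$ plus an independent variable.
At the other end, $H(Z_0)\le H(x_0)+\EE\Psi_{n+1}(x_0)$, and $\Psi_{n+1}\ge H(Y)$ everywhere.
With \eqref{eqn:total} these observations give
\begin{equation}\label{eqn:ends}
H(Z_\ell)\ge\log|A|-\log2,\qquad H(Z_0)\le H(Y)+L+2\I .
\end{equation}

\medskip\noindent{\em One edge of the path.}
By the chain rule,
\begin{equation}\label{eqn:chain}
H(Z_i)-H(Z_{i-1})=\big[H(Z_i\,|\,e_i)-H(Z_{i-1}\,|\,e_i)\big]+\big[H(e_i\,|\,Z_{i-1})-H(e_i\,|\,Z_i)\big].
\end{equation}
Given $e_i=*$, the variables $Z_{i-1}$ and $Z_i$ have the same law.
Given $e_i=e=(x,y,c)$, let $Y'$ have the conditional law of the $A$ coordinate at the tail of the $i$th edge.
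Then the conditional laws of $Z_{i-1}$ and $Z_i$ are, in some order,
\[
\nu_{n+1}^{Y+Y'}(x)\qquad\text{and}\qquad\nu_n^{Y+Y'+c}(y).
\]
We know nothing about $Y'$, but we do not need to.
By Lemma \ref{lem:gradient} the entropies of these two laws differ by at most $b_n(e)$.
By \eqref{eqn:hellinger} and \eqref{eqn:processing} their squared Hellinger distance is at most $\kappa_n(e)$.

Set $b_n(*)=\kappa_n(*)=0$.
The first bracket in \eqref{eqn:chain} is then at most $\EE\,b_n(e_i)$.
The laws of $(e_i,Z_{i-1})$ and $(e_i,Z_i)$ have squared Hellinger distance at most $\EE\,\kappa_n(e_i)$, and $e_i$ ranges over a set of size $M$ with $1+\log M\le2L$.
So by Lemma \ref{lem:continuity} the second bracket is at most $4L\sqrt{\EE\,\kappa_n(e_i)}$.

Sum over $i\le\ell$.
By Cauchy--Schwarz and \eqref{eqn:loads},
\[
\sum_{i\le\ell}\sqrt{\EE\,\kappa_n(e_i)}\le\Big(\ell\sum_em(e)\kappa_n(e)\Big)^{1/2}\le2\sqrt{r\,\bar\pi(\iota_n)},
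\]
and so
\begin{equation}\label{eqn:path}
H(Z_\ell)-H(Z_0)\le\sum_em(e)\,b_n(e)+8L\sqrt{r\,\bar\pi(\iota_n)} .
\end{equation}

\medskip\noindent{\em Averaging over $n$.}
Fix $z\in\Omega$ and let $u_k=\K^k(\cdot,z)/\bar\pi(z)$, so that $\bar\pi(u_k)=1$ and $u_{k+1}=\K u_k$.
Write $\Ent u=\bar\pi(u\log u)$.
Both $q(e)u_k(y)$ and $q(e)u_{k+1}(x)$ are probability measures on the arcs $e=(x,y,c)$.
The relative entropy of the first with respect to the second is $\Ent u_k-\Ent u_{k+1}$.
Hence, by Cauchy--Schwarz, \eqref{eqn:loads} and \eqref{eqn:hellinger},
\begin{align*}
\epsilon_k(z)&:=\sum_em(e)\,|u_{k+1}(x)-u_k(y)|\\
&\le\Big(\sum_em(e)\big(\sqrt{u_{k+1}(x)}-\sqrt{u_k(y)}\big)^2\Big)^{1/2}
\Big(2\sum_em(e)\big(u_{k+1}(x)+u_k(y)\big)\Big)^{1/2}\\
&\le4\sqrt{r\,(\Ent u_k-\Ent u_{k+1})}.
\end{align*}
The entropy differences sum to at most $\Ent u_0=\log(1/\bar\pi(z))\le L$.
Thus $\sum_{k<T}\epsilon_k(z)\le4\sqrt{rTL}$ for every $z$, and
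\begin{align*}
\sum_{n<T}\sum_em(e)\,b_n(e)
&\le2\rho_v\,\I+\sum_z\bar\pi(z)\Big(\sum_{k<T}\epsilon_k(z)\Big)\Big(\sum_{j<T}\iota_j(z)\Big)\\
&\le\big(2\rho_v+4\sqrt{rTL}\big)\,\I\ \le\ 6T\,\I .
\end{align*}
So the first term on the right of \eqref{eqn:path} has average at most $6\I$ over $n<T$.
By concavity the second has average at most
\[
8L\sqrt{r\I/T}\le8\sqrt{L\I}\le4L+4\I .
\]
Combining these with \eqref{eqn:ends} gives $\log|A|-H(Y)\le6L+12\I$, and \eqref{eqn:total} finishes the proof.
\end{proof}

\section{A bound with no quotient term} \label{sec:noquotient}

Under the hypotheses of Theorem \ref{thm:linear} the accumulated randomness is uniform on a random subgroup, and the lattice of subgroups can take the place of entropy.
We use the parametrized optimization familiar from principal partitions of submodular functions \cite{Fuj05} and from Harder--Narasimhan filtrations.
Its optimizers act as a nonlinear average of the random subgroup, in the spirit of \cite{MN14}.

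\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $W_1,\dots,W_m$ be the distinct subgroups of prime order contained in $S\cap N$.
They intersect trivially, so $mp\le1/2$, and we may write
\[
\mu=p\sum_{j}U_{W_j}+\sum_{s\in S}\beta_s\delta_s\qquad\text{with every }\beta_s\ge p/2 .
\]
Condition on which term of this mixture is used at each of $t$ steps.
The walk is then uniform on a coset of a subgroup $F_t\le N$.
Here $F_0$ is trivial, and putting one more step in front replaces $F_t$ by $F_tW_j$ or by $sF_ts^{-1}$.
The distance in the theorem is at most $\Pr(F_t\ne N)$.

For $M\le N$ let $c(M)$ be the number of prime factors of $[N:M]$, counted with multiplicity.
For $0\le\lambda\le1$ define
\[
J_t(M)=\EE\,c(MF_t),\qquad
\Phi_t(\lambda)=\max_{M\le N}\big[J_t(M)-\lambda c(M)\big],\qquad
E_t=\int_0^1\Phi_t(\lambda)\,d\lambda .
\]
The function $\Phi_t$ is convex and piecewise linear, has integer slopes in $[-n,0]$, and vanishes at $1$.
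Let $\lambda_*$ be its first zero.
Then $(0,\lambda_*)$ consists of at most $n$ linear pieces, and $E_t\le n\lambda_*^2/2$.

Fix $\lambda$ and define the deficit $g(M)=\Phi_t(\lambda)-J_t(M)+\lambda c(M)\ge0$.
If $M$ is a maximizer for $\Phi_{t+1}(\lambda)$, conditioning on the first step gives
\begin{equation}\label{eqn:drop}
\Phi_t(\lambda)-\Phi_{t+1}(\lambda)=\sum_s\beta_s\,g(s^{-1}Ms)+p\sum_j\Big[g(MW_j)+\lambda\big(c(M)-c(MW_j)\big)\Big].
\end{equation}
Every term on the right is non-negative.

Now suppose $\lambda$ lies inside one of the pieces of $(0,\lambda_*)$, at distance $\eta\le\lambda$ from its nearer end.
A maximizer $M_*$ for $\Phi_t(\lambda)$ is then a maximizer on the whole piece, and $M_*\ne N$.
Optimality at $\lambda\pm\eta$ shows that $g(M')\ge\eta\,|c(M')-c(M_*)|$ for every subgroup $M'$.
Since $N$ is abelian, $c$ is modular and $J_t$ is supermodular, so $g$ is submodular.
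Hence for every $M'\ne M_*$,
\[
g(M')=g(M')+g(M_*)\ge g(M'\cap M_*)+g(M'M_*)\ge\eta .
\]
If \eqref{eqn:drop} were less than $p\eta/2$, we would have $s^{-1}Ms=M_*$ for all $s\in S$, including $s=1$, and $W_j\le M$ for all $j$.
Then $M=M_*$ would be normal in $G$ and contain every $W_j$, forcing $M_*=N$.
So \eqref{eqn:drop} is at least $p\eta/2$.

A piece of length $l$ contributes $l^2/4$ to $\int\eta\,d\lambda$. Therefore
\[
E_t-E_{t+1}\ge\frac p2\cdot\frac{\lambda_*^2}{4n}\ge\frac{p}{4n^2}\,E_t .
\]
Finally $E_0=n/2$, while the trivial subgroup gives $\Phi_t(\lambda)\ge\EE\,c(F_t)-\lambda n$ and so $E_t\ge(\EE\,c(F_t))^2/(2n)$.
It follows that $\Pr(F_t\ne N)\le\EE\,c(F_t)\le n\exp(-pt/(8n^2))$.
\end{proof}

\section{Examples} \label{sec:examples}

We apply Theorem \ref{thm:main} to transitive graphs and to walks on groups, and then Theorem \ref{thm:linear} to affine recursions.

\begin{example}
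Consider the lazy simple walk on a connected vertex-transitive graph of degree $d$ and diameter $D$.
Join each pair of vertices by a uniformly random geodesic.
As in \cite{Mon06}, make it alternating by following each edge with a self-loop, traversed backwards.
The load $w$ is invariant under automorphisms and has total mass at most $2D$, so we may take $\rho_v=2D$ and $\rho_e=4dD$.

Suppose some abelian group of automorphisms acts freely with $k$ orbits.
Then $|A|\Q_0\ge1/(2dk)$, and Theorem \ref{thm:main} gives
\[
\tau\le C\,dD^2\,\log(2dk)\,\log\log(16|V|).
\]
At bounded degree $\log|V|=O(D)$, so $\tau=D^{2+o(1)}$ whenever $k\le\exp(D^{o(1)})$.
\end{example}

\begin{example}[Proof of Theorem \ref{thm:groups}]
Fix an alternating word of length at most $\Delta$ for each $g\in G$, and use it to route every $g'$ to $g'g$.
The load is invariant under left multiplication and has total mass at most $\Delta$.
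So we may take $\rho_v=\Delta$ and $\rho_e=\Delta/p$.
The subgroup $A$ acts freely by left multiplication, and $|A|\Q_0\ge p/[G:A]$.
The first bound of Theorem \ref{thm:groups} follows from Theorem \ref{thm:main}.

For the lazy simple walk we may take $\Delta=2D$ and $p=1/(2d)$, and $|G|\le(d+1)^D$.
If $G$ is metabelian, let $A$ be its commutator subgroup.
Each element of the abelian group $G/A$ is a product of powers of the $d$ generators with exponents between $0$ and $D$.
Hence $[G:A]\le(D+1)^d$, which gives the second bound.

More generally, suppose $A$ is abelian and normal and $G/A$ is nilpotent of class $c$.
Free nilpotent groups have polynomial growth \cite{Wol68}, so $\log[G:A]=O_{c,d}(\log2D)$ and
\[
\tau=O_{c,d}\big(D^2\log^2(2D)\big).
\]
The exponent $2$ of $D$ cannot be lowered, as the cycle shows, and the lamplighter group shows that the statement is false for the $L^2$ mixing time.
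\end{example}

\begin{example}
Consider a lazy chain on $\FF_2^n$ which at each step applies a random invertible affine map, each possible map having probability at least $p$.
Such recursions are relatives of the Chung--Diaconis--Graham process \cite{CDG87}.
Suppose that some of the maps are translations, and that their vectors lie in no proper subspace invariant under all the linear parts.
Applying Theorem \ref{thm:linear} with $N$ the group of all translations gives
\[
\tau\le\big\lceil8p^{-1}n^2\log(4n)\big\rceil ,
\]
whatever the linear parts may be.

This is sharp up to the logarithm.
Take the maps to be the two cyclic shifts and the flip of the first coordinate, and start from $0$.
For small $\epsilon>0$, after $\epsilon n^2$ steps the state is likely to contain a cyclic run of $n/2$ zeros.

For a general group as in Theorem \ref{thm:linear}, the triangle inequality gives
\[
\tau(G)\le\max\Big\{3\,\tau(G/N),\ \big\lceil8p^{-1}n^2\log(8n)\big\rceil\Big\},
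\]
where $\tau(G/N)$ is the mixing time of the projected walk.
On a Cayley graph of bounded degree $n=O(D)$, so the second term is $O(D^2\log2D)$.
A bound of order $D^2\log^2(2D)$ therefore passes from $G/N$ to $G$, however large $G/N$ is.
\end{example}

\begin{remark}\label{rmk:limits}
Theorem \ref{thm:groups} improves on Babai's bound only when some abelian subgroup has $\log[G:A]$ much smaller than $\log|G|$.
It says nothing new about symmetric groups, and it does not cover all solvable groups of derived length three.
Commutativity enters through \eqref{eqn:heat}: inserting a fixed group element between two independent random factors does not change the entropy of their product.
This fails in non-abelian groups, and we have not found a substitute.
Nor have we determined how much of the factor $\log^2D$ is needed for metabelian groups.
\end{remark}

\appendix
\section{Appendix}

Two elementary lemmas remain to be proved.

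\begin{proof}[Proof of Lemma \ref{lem:continuity}]
For a non-negative array $u(\zeta,z)$ put
\[
p_u(\zeta\,|\,z)=\frac{u(\zeta,z)^2}{\sum_{\zeta'}u(\zeta',z)^2},\qquad
F(u)=-\sum_{\zeta,z}u(\zeta,z)^2\log p_u(\zeta\,|\,z),
\]
so that $F(\sqrt P)=H_P(\zeta\,|\,Z)$.
The function $F$ is continuous, and $\partial F/\partial u(\zeta,z)=-2u(\zeta,z)\log p_u(\zeta\,|\,z)$ wherever $u(\zeta,z)>0$.

The map $t\mapsto(1+\log t)^2$ is increasing and concave on $[1,\infty)$.
By Jensen's inequality, any probability vector on $M$ points therefore has $\sum_i p_i\log^2p_i\le(1+\log M)^2$.
Hence $\|\nabla F(u)\|_2\le2(1+\log M)\|u\|_2$.
On the open segment from $\sqrt P$ to $\sqrt{P'}$ we have $\|u\|_2\le1$, and each coordinate is either positive or identically zero.
Integrating along this segment, whose length is $h(P,P')$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Given $f$, add a constant so that its median under $\pi$ is zero, and let $g=\P^*f$. Then
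\[
\mathcal E:=\sum_{u,u'}\Q(u,u')\big(f(u)-g(u')\big)^2=\|f\|_2^2-\|g\|_2^2=\Var f-\Var g .
\]
The function $\tilde f=f|f|$ also has median zero.
So for independent samples $v,v'$ of $\pi$ we have $\|f\|_2^2\le\EE|\tilde f(v)-\tilde f(v')|$.
Telescope this difference along the canonical path, using $f|f|$ at even positions and $g|g|$ at odd positions.
By Cauchy--Schwarz,
\begin{align*}
\|f\|_2^2&\le\sum_{u,u'}w(u,u')\,|f(u)-g(u')|\,\big(|f(u)|+|g(u')|\big)\\
&\le\sqrt{\rho_e\,\mathcal E}\;\sqrt{2\rho_v\big(\|f\|_2^2+\|g\|_2^2\big)}\ \le\ 2\sqrt{r\,\mathcal E}\,\|f\|_2 .
\end{align*}
Thus $\mathcal E\ge\|f\|_2^2/(4r)\ge\Var f/(4r)$, that is, $\Var(\P^*f)\le(1-1/(4r))\Var f$.
The bound for $\P$ follows by taking adjoints.
\end{proof}

\end{document}
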